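\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tfp}{\tilde{\mathfrak p}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bk}{\overline{k}}
\DeclareMathOperator{\Gal}{Gal}

\title[Orbits avoiding points modulo primes]
{A short proof that orbits of rational maps avoid points modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetto, Ghioca, Hutz, Kurlberg, Scanlon, and Tucker proved that
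finitely many infinite orbits of rational maps over a number field
eventually avoid finitely many given points modulo a positive density
set of primes, provided that at most one of the given points has
infinite orbit. We give a short proof of the full theorem. It uses the
Chebotarev density theorem and the pigeonhole principle, and it needs no
ramification analysis, Diophantine approximation, or heights. When all
the given points are preperiodic, the same proof works on $\bP^N$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a number field $K$ and a rational function $\varphi\in K(t)$ with
$\deg\varphi\geq 2$, and denote its iterates by $\varphi^m$. A point
$\alpha\in\bP^1(\bK)$ is \emph{periodic} if some $\varphi^m$ with
$m\geq1$ fixes it. It is \emph{preperiodic} if its \emph{orbit}
$\{\varphi^m(\alpha):m\geq0\}$ is finite, and \emph{wandering}
otherwise.

An orbit that misses a point $\alpha$ may still meet it after reduction
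modulo a prime. Benedetto, Ghioca, Hutz, Kurlberg, Scanlon, and Tucker
\cite{BGHKST} showed that for a positive proportion of primes it does
not. In its simplest form, their result reads as follows.

\begin{theorem}\label{simple}
Suppose that $\alpha,\gamma\in\bP^1(K)$ and that
$\varphi^m(\gamma)\neq\alpha$ for all $m\geq0$. Then for all $\fp$ in
some positive density set of primes of $K$, we have
$\varphi^m(\gamma)\not\equiv\alpha\pmod{\fp}$ for all $m\geq0$.
\end{theorem}

Their main theorem \cite[Theorem~3.1]{BGHKST} allows several maps,
several starting points $\gamma$, and several targets $\alpha$, one of
which may be wandering. We restate it as Theorem~\ref{main} and give a
simpler proof.

The original argument begins with one prime $\fp$ modulo which the
wandering target is not periodic. This prime comes from
\cite[Lemma~4.3]{BGKT}, which depends on Silverman's theorem on integral
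points in orbits \cite{Sil}, and so on Roth's theorem. A study of
critical points modulo $\fp$
\cite[Lemmas~3.2 and~3.3, Proposition~3.4]{BGHKST} then produces an
extension of $K$ over which the relevant iterated preimages of the
targets are unramified at a prime above $\fp$. The Frobenius element of
that prime moves all these preimages, and Chebotarev's theorem applies.
Towsley \cite{Tow}, in proving a function field analogue, replaced
Roth's theorem by Runge's method, which had been used in dynamics in
\cite{CSTZ}; he kept the ramification analysis. Recently Zhang
\cite[Proposition~1.1]{Zha} treated any number of \emph{critical}
targets. He allows ramification, and uses $\fp$-adic dynamics to build
the required Galois element from Frobenius and tame inertia.

We keep the plan of \cite{BGHKST}, which is to pass from one prime to
many, and simplify it in three ways.

First, and most importantly, the ramification analysis can be omitted.
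A ramified prime also has a Frobenius element, though not a unique one,
and any such element moves every point whose reduction is not rational
(Lemma~\ref{spread}). This fact is classical; compare the study of
polynomials with roots modulo every integer in \cite{BB}, and see also
\cite[Lemma~3.1 and the proof of Proposition~1.1]{Zha}. Using it
removes the three auxiliary results of \cite{BGHKST}, the restriction
on the residue characteristic, and the transfer of densities between
fields.

Second, the initial prime is found by a pigeonhole argument on
consecutive points of a single orbit (Lemma~\ref{oneprime}). This is a
variant of Runge's method, and the idea of using that method here is
Towsley's \cite[Section~3]{Tow}. Our version does without his
non-exceptional periodic point, factorization of iterates, and height
estimates.

Third, we treat all targets together, by showing that the reduced orbit
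eventually avoids the points through which it could enter a certain
finite invariant set. There is then no need to replace the maps by
iterates or to distinguish cases at the end.

Section~\ref{notation} collects the standard facts that we use, and
Section~\ref{proof} contains the proof. In Section~\ref{apply} we
deduce Theorem~\ref{simple} and extend the case of preperiodic targets
to $\bP^N$. Section~\ref{questions} describes what the method leaves
unanswered.

\section{Notation and terminology}\label{notation}

For a prime $\fp$ of $K$, write $k_\fp$ for the residue field and
$N\fp$ for its cardinality. Densities of sets of primes are natural
densities, and \emph{almost all} means all but finitely many. Above each
$\fp$ we fix a prime $\tfp$ of the ring of all algebraic integers. It
defines a reduction map
\[
r_\fp:\bP^1(\bK)\longrightarrow\bP^1(\bk_\fp),
\]
whose restriction to $\bP^1(K)$ is the usual map to $\bP^1(k_\fp)$. The
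congruence $x\equiv y\pmod\fp$ means that $r_\fp(x)=r_\fp(y)$.

Distinct points are incongruent modulo almost all primes. Indeed, if
they are written as $[x_0:x_1]$ and $[y_0:y_1]$ with integral
coordinates, a congruence forces $\tfp$ to contain the nonzero algebraic
integer $x_0y_1-x_1y_0$.

\begin{definition}
A map $\varphi\in K(t)$ of degree $d\geq1$ has \emph{good reduction} at
$\fp$ if $\varphi=[F:G]$ for forms $F,G$ of degree $d$ with
$\fp$-integral coefficients whose reductions have no common zero in
$\bP^1(\bk_\fp)$. The reduced forms then define a map $\varphi_\fp$, and
a point $x$ is \emph{periodic modulo $\fp$} if $r_\fp(x)$ is periodic
for $\varphi_\fp$.
\end{definition}

Almost all primes are of good reduction, since coprime forms have
nonzero resultant. At such a prime we have
$r_\fp\circ\varphi=\varphi_\fp\circ r_\fp$, and
\begin{equation}\label{fibres}
\varphi_\fp^{-m}\bigl(r_\fp(y)\bigr)=r_\fp\bigl(\varphi^{-m}(y)\bigr)
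\qquad\text{for all } y\in\bP^1(\bK) \text{ and } m\geq1.
\end{equation}
By induction it is enough to check this for $m=1$. Write $y=[y_0:y_1]$
with $\tfp$-integral coordinates, one of them a unit. The form
$y_1F-y_0G$ has nonzero reduction, so by Gauss's lemma it is a product
of $\tfp$-integral linear forms with nonzero reductions. Reducing this
factorization gives \eqref{fibres}.

Now let $L/K$ be a finite Galois extension. At \emph{every} prime
$\fp$, ramified or not, the decomposition group maps onto the Galois
group of the residue extension \cite[Chapter~I, Proposition~9.4]{Neu}.
We may therefore choose $\sigma_\fp\in\Gal(L/K)$ such that
$r_\fp(\sigma_\fp x)$ is obtained from $r_\fp(x)$ by raising its
coordinates to the power $N\fp$, for every $x\in\bP^1(L)$. In
particular,
\begin{equation}\label{frob}
r_\fp(x)\in\bP^1(k_\fp)
\quad\Longleftrightarrow\quad
\sigma_\fp x\equiv x\pmod\fp .
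\end{equation}
If $\fp$ is unramified in $L$, then $\sigma_\fp$ is the usual Frobenius
element. The only deep result we use is Chebotarev's theorem; see
\cite[\S2.1]{Ser}.

\begin{theorem}[Chebotarev]\label{cheb}
If $D\subseteq\Gal(L/K)$ is a union of conjugacy classes, then the
primes $\fp$ that are unramified in $L$ and satisfy $\sigma_\fp\in D$
have density $|D|/[L:K]$.
\end{theorem}

\section{Proof of main result}\label{proof}

Here is the theorem of \cite{BGHKST} in full.

\begin{theorem}\label{main}
Let $K$ be a number field. For $1\leq i\leq g$, let $\varphi_i\in K(t)$
have degree at least $2$, and let $\cA_i,\cT_i\subseteq\bP^1(K)$ be
finite sets. Assume that every point of $\cT_i$ is
$\varphi_i$-wandering, and that there is at most one pair $(i,\alpha)$
for which $\alpha\in\cA_i$ is $\varphi_i$-wandering. Then one can find
an integer $M\geq1$ and a positive density set $\cP$ of primes of $K$
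such that
\[
\varphi_i^m(\gamma)\not\equiv\alpha\pmod{\fq}
\]
whenever $1\leq i\leq g$, $\gamma\in\cT_i$, $\alpha\in\cA_i$,
$\fq\in\cP$, and $m\geq M$.
\end{theorem}

Our first lemma passes from one prime to many. The given prime is
allowed to ramify in the field generated by $X$.

\begin{lemma}\label{spread}
Let $X\subseteq\bP^1(\bK)$ be finite and stable under $\Gal(\bK/K)$. If
$r_\fp(X)\cap\bP^1(k_\fp)=\emptyset$ for one prime $\fp$, then
$r_\fq(X)\cap\bP^1(k_\fq)=\emptyset$ for a positive density set of
primes $\fq$.
\end{lemma}

\begin{proof}
Let $L=K(X)$, and let $D\subseteq\Gal(L/K)$ consist of the elements
that fix no point of $X$. This set is a union of conjugacy classes, and
it contains $\sigma_\fp$ by \eqref{frob}. By Theorem~\ref{cheb}, the
primes $\fq$ with $\sigma_\fq\in D$ have positive density. For almost
all of them $r_\fq$ is injective on $X$, so that
$\sigma_\fq x\not\equiv x\pmod\fq$ for every $x\in X$. Now apply
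\eqref{frob} again.
\end{proof}

Our second lemma supplies the first prime.

\begin{lemma}\label{oneprime}
Let $\varphi\in K(t)$ have degree at least $2$, and let
$\alpha\in\bP^1(K)$ be wandering. Then there are infinitely many primes
of good reduction modulo which $\alpha$ is not periodic.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is periodic modulo almost all primes. The points
$\alpha_n=\varphi^n(\alpha)$ are distinct, so some $\alpha_j$ is not a
critical point of $\varphi$. Hence there is a point $\beta\neq\alpha_j$
with $\varphi(\beta)=\varphi(\alpha_j)$. It is wandering, and it is not
any $\alpha_n$, because $\alpha_{n+1}=\alpha_{j+1}$ forces $n=j$. Our
supposition persists under a finite extension of $K$, and also under a
change of coordinate, which has good reduction at almost all primes. So
we may assume that $\beta=\infty$.

Choose a finite set $S$ of places, containing the archimedean ones, such
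that for $\fp\notin S$ the map $\varphi$ has good reduction, $\alpha$ is
periodic modulo $\fp$, and $\alpha_j\not\equiv\infty\pmod\fp$. Modulo
such a prime every $\alpha_n$ is periodic. The point $\infty$ is not,
since it has the same image as $\alpha_j$, and any map is injective on
its periodic points. Thus $\alpha_n\not\equiv\infty\pmod\fp$ for all
$\fp\notin S$; that is, every $\alpha_n$ is an $S$-integer.

Put $s=|S|$. None of $\varphi,\dots,\varphi^s$ has a pole at $\infty$,
so there is a constant $R$ such that
\[
|x|_v>R\quad\Longrightarrow\quad|\varphi^k(x)|_v\leq R
\qquad (x\in K,\ v\in S,\ 1\leq k\leq s).
\]
For each $v\in S$, therefore, at most one of any $s+1$ consecutive terms
$\alpha_n$ has $|\alpha_n|_v>R$. As there are only $s$ places in $S$,
one of these terms has $|\alpha_n|_v\leq R$ for all $v\in S$. We obtain
infinitely many $S$-integers bounded by $R$ at every place of $S$. This
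is impossible: multiplication by a fixed positive integer carries them
into a bounded subset of the lattice
$\fo_K\subseteq K\otimes_{\mathbb Q}\mathbb R$ of integers of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC_i\subseteq\bP^1(K)$ be the union of the $\varphi_i$-orbits of
the preperiodic points of $\cA_i$, and put
\[
\cB_i=\bigl(\cA_i\cup\varphi_i^{-1}(\cC_i)\bigr)\setminus\cC_i
\subseteq\bP^1(\bK).
\]
Both sets are finite and stable under $\Gal(\bK/K)$. Throughout, we
discard the finitely many primes at which some $\varphi_i$ has bad
reduction.

\smallskip
\emph{Step 1: one prime.}
If $\beta\in\varphi_i^{-1}(\cC_i)\setminus\cC_i$, then
$\varphi_i^n(\beta)\in\cC_i$ for all $n\geq1$. Modulo almost all primes,
$\beta$ is congruent to no point of $\cC_i$, and hence is not periodic.
This accounts for every pair $(i,\beta)$ with $\beta\in\cB_i$, except
for the wandering target if there is one. Applying
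Lemma~\ref{oneprime} to that target, we find a prime $\fp$ such that,
for every $i$, no point of $\cB_i$ is $\varphi_i$-periodic modulo $\fp$.

\smallskip
\emph{Step 2: many primes.}
Set
\[
M=|\bP^1(k_\fp)|,\qquad X=\bigcup_{i=1}^g\varphi_i^{-M}(\cB_i).
\]
The $M$-th iterate of a self-map of an $M$-element set sends every
point to a periodic point. So Step~1 shows that no point of $X$ reduces
into $\bP^1(k_\fp)$. By Lemma~\ref{spread}, there is a positive density
set $\cP$ of primes $\fq$ such that
\begin{equation}\label{noroot}
r_\fq(X)\cap\bP^1(k_\fq)=\emptyset .
\end{equation}
Each $\gamma\in\cT_i$ is wandering, so $\varphi_i^M(\gamma)\notin\cC_i$.
After removing finitely many primes from $\cP$, we therefore also have
\begin{equation}\label{start}
r_\fq\bigl(\varphi_i^M(\gamma)\bigr)\notin r_\fq(\cC_i)
\qquad(1\leq i\leq g,\ \gamma\in\cT_i,\ \fq\in\cP).
\end{equation}

\smallskip
\emph{Step 3: avoidance.}
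Fix $i$, $\gamma\in\cT_i$, and $\fq\in\cP$, and write
$z_m=r_\fq(\varphi_i^m(\gamma))\in\bP^1(k_\fq)$. Let $m\geq M$. Then
$z_m\notin r_\fq(\cB_i)$, since otherwise \eqref{fibres} would put
$z_{m-M}$ in $r_\fq(X)$, contrary to \eqref{noroot}. If also
$z_m\notin r_\fq(\cC_i)$, then $z_m$ lies outside
\[
r_\fq(\cB_i\cup\cC_i)\supseteq
r_\fq\bigl(\varphi_i^{-1}(\cC_i)\bigr)
=\varphi_{i,\fq}^{-1}\bigl(r_\fq(\cC_i)\bigr),
\]
and so $z_{m+1}\notin r_\fq(\cC_i)$. Starting from \eqref{start},
induction gives $z_m\notin r_\fq(\cB_i\cup\cC_i)$ for all $m\geq M$.
Since $\cA_i\subseteq\cB_i\cup\cC_i$, the theorem follows.
\end{proof}

\section{Applications}\label{apply}

\subsection{One orbit and one target}

\begin{proof}[Proof of Theorem~\ref{simple}]
If $\gamma$ is preperiodic, its orbit is a finite set not containing
$\alpha$, and almost all primes will do. Otherwise, apply
Theorem~\ref{main} with $g=1$, $\cA_1=\{\alpha\}$, and
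$\cT_1=\{\gamma\}$. Then remove the finitely many primes modulo which
$\varphi^m(\gamma)\equiv\alpha$ for some $m<M$.
\end{proof}

\subsection{Higher dimensions}
The ramification analysis in \cite{BGHKST} relies on the finiteness of
the critical set, which fails on $\bP^N$ for $N>1$. In the proof above,
only Lemma~\ref{oneprime} is special to dimension one.

\begin{theorem}\label{higher}
Theorem~\ref{main} remains true for morphisms
$\varphi_i:\bP^N_K\to\bP^N_K$ of degree at least $2$ and finite sets
$\cA_i,\cT_i\subseteq\bP^N(K)$, provided that every point of each
$\cA_i$ is $\varphi_i$-preperiodic.
\end{theorem}

\begin{proof}
Distinct points of $\bP^N(\bK)$ are incongruent modulo almost all
primes, and \eqref{frob} holds as before. Hence so does
Lemma~\ref{spread}.

To check \eqref{fibres}, note that for almost all $\fp$ a morphism
$\varphi$ as above extends to a finite surjective endomorphism of
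$\bP^N$ over the local ring at $\fp$. This endomorphism is flat, as is
any finite surjective morphism of regular integral schemes
\cite[Theorem~23.1]{Mat}. Regard $y\in\bP^N(\bK)$ as a point over the
valuation ring of $\tfp$. Its inverse image is finite and flat over that
ring. By going-down, each point of the special fibre is the reduction of
a point of the generic fibre, which gives \eqref{fibres}.

Steps~1--3 now apply unchanged. Lemma~\ref{oneprime} is not needed,
because no target is wandering.
\end{proof}

Arguing as for Theorem~\ref{simple}, we see that
\cite[Question~6.2]{BGHKST}, which asks for the analogue of that theorem
on $\bP^N$, has a positive answer when the target is preperiodic.

\section{Further questions}\label{questions}

The restriction on wandering targets enters only in Step~1. If all the
targets are wandering, then the sets $\cC_i$ are empty, and Steps~2
and~3 require just one prime of good reduction modulo which no target is
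periodic. This holds for any number of targets and in any dimension.
The remaining cases of \cite[Questions~6.1 and~6.2]{BGHKST} would
therefore follow from a positive answer to the next question, which we
do not settle.

\begin{question}
Given a morphism $\varphi:\bP^N_K\to\bP^N_K$ of degree at least $2$ and
finitely many wandering points in $\bP^N(K)$, must there be a prime of
good reduction modulo which none of them is periodic?
\end{question}

\end{document}
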